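# A short proof of the harmonica theorem of Postle and Thomas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a plane graph whose inner vertices have lists of size five and whose outer vertices have lists of size three, except for one list of size one and one of size two. Postle and Thomas proved that it is colorable unless it contains a "coloring harmonica". We give a short proof that uses no coloring result except Thomassen's 5-choosability theorem. Their earlier theorem on two lists of size two is a corollary.

## 1. Introduction

Graphs are finite and simple. A *coloring* is a proper coloring from the given lists. A vertex of a plane graph is *outer* if it is incident with the outer face, and *inner* otherwise. An *outer clique* is a set consisting of one outer vertex or of two adjacent outer vertices.

**Theorem T** (Thomassen [5]). *Let $G$ be a plane graph and let $Q$ be empty or an outer clique. If inner vertices have lists of size at least 5, and outer vertices not in $Q$ have lists of size at least 3, then every coloring of $Q$ extends to $G$.*

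The usual statement has $Q$ an edge of the outer cycle. This form follows by adding edges and, if $Q$ is a chord, treating its two sides separately.

We recall the obstructions defined in [4]. Let $H$ be a connected plane graph with lists $L$. Let $u,v,w$ be distinct outer vertices, with $uv$ an edge on the outer face. The pair $(H,L)$ is a *coloring harmonica from $uv$ to $w$* if (H1) or (H2) holds, and a *coloring harmonica from $u$ to $w$* if (H3) holds.

- **(H1)** $H$ is the triangle $uvw$, and $L(u)=L(v)=L(w)$ has size 2.
- **(H2)** There is a triangle $uvz$ with $z$ outer, $L(u)=L(v)\subseteq L(z)$, $|L(u)|=2$ and $|L(z)|=3$. Deleting one or both of $u,v$ and removing $L(u)$ from $L(z)$ gives a coloring harmonica from $z$ to $w$.
- **(H3)** There is a triangle $uxy$ with $x,y$ outer, $|L(u)|=1$, and $L(x)-L(u)=L(y)-L(u)$ of size 2. Deleting $u$ and removing $L(u)$ from $L(x)$ and $L(y)$ gives a coloring harmonica from $xy$ to $w$.

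**Theorem 1** (Postle and Thomas [4, Theorem 1.3]). *Let $G$ be a plane graph with outer cycle $C$, and let $p_1,p_2\in V(C)$. Suppose that $|L(v)|\ge5$ for $v\notin V(C)$, that $|L(v)|\ge3$ for $v\in V(C)-\{p_1,p_2\}$, and that $|L(p_1)|\ge1$ and $|L(p_2)|\ge2$. Then $G$ is $L$-colorable if and only if no subgraph of $G$, with the lists $L$, is a coloring harmonica from $p_1$ to $p_2$.*

Since (H3) requires a list of size one, this contains the main theorem of [3].

**Corollary 2.** *If in addition $|L(p_1)|\ge2$, then $G$ is $L$-colorable.*

**Previous work.** Hutchinson [2] proved both statements for outerplanar graphs and conjectured Corollary 2. The only proof of Theorem 1 that I know is that of Postle and Thomas. It propagates two kinds of sets of edge precolorings, called governments and confederacies, through a minimal counterexample in twelve claims. Besides Theorem T, it cites Thomassen's lemma on precolored three-vertex paths [6, Lemma 1] and a theorem of Böhme, Mohar and Stiebitz [1].

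**What is new.** The contribution is a simpler proof. We ask only which outer cliques are *frozen*, meaning that they receive the same set of colors in every coloring. This has three benefits.

1. Being frozen passes backwards through a triangle by recoloring one vertex. Confederacies and their case analysis are not needed.
2. The induction hypothesis lets us exchange two colors along a boundary path. This replaces the lemma from [6].
3. In the chordless case, it suffices to compare the first and last triangles of a harmonica.

Several ideas come from [3, 4]. Our flips are their two-element governments, and our path reduction is their democratic reduction. They also use maximal paths whose lists share two colors, reduce at both neighbors of the precolored vertex, and add a dummy color at $p_2$.

Sections 2–4 contain the whole proof of Theorem 1. The appendix, which that proof does not use, recovers the confederacy version [4, Theorem 4.3] as well.

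## 2. Canvases and chains

An *outer triangle* is a set of three pairwise adjacent outer vertices.

**Lemma 3.** *Let $G$ be a plane graph whose inner vertices have lists of size at least 5.*

1. *If $T$ is an outer triangle, then each component of $G-T$ drawn outside $T$ has at most two neighbors in $T$.*
2. *If $I$ is the set of vertices strictly inside a cycle of length at most 4, then every coloring of $G-I$ extends to $G$.*

*Proof.* (1) Otherwise, replace the inside of $T$ by one new vertex, put another in the outer face, and join both to $T$. This gives a plane graph with a $K_{3,3}$ minor.

(2) Let $ab$ be an edge of the cycle. Remove the color of each other vertex of the cycle from the lists of its neighbors in $I$. These neighbors are outer in $G[I\cup\{a,b\}]$ and keep at least three colors. Apply Theorem T to this graph with $Q=\{a,b\}$. ∎

A *canvas* $(G,L,S)$ consists of a plane graph $G$, lists $L$, and an outer clique $S$, called the *source*, such that:

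- inner vertices have at least 5 colors, and outer vertices not in $S$ have at least 3;
- $S$ is either one vertex with a nonempty list, or two vertices with the same list of size 2.

By Theorem T, every canvas has a coloring. An outer clique $X$ is *frozen* if the set $\varphi(X)$ is the same for all colorings $\varphi$. When $|X|=2$, two colorings form a *flip on $X$* if they differ at exactly one vertex of $X$, or if they interchange the two colors of $X$. A flip of the second kind is a *swap*.

A *chain from $S$ to $X$* is a sequence of vertex sets $S=X_0,X_1,\dots,X_m=X$, where $m\ge0$, together with color sets $A_i$ of size $|X_i|$. We require that every vertex of $S$ has list $A_0$, and that the following hold for each $i\ge1$.

- **(C1)** $X_{i-1}$ and $X_i$ partition the vertex set of a triangle, and $A_{i-1}\cap A_i=\emptyset$.
- **(C2)** Some vertex of $X_i$ is *new*, meaning that it lies in no earlier set. Every new vertex of $X_i$ has list $A_{i-1}\cup A_i$.
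- **(C3)** If a vertex of $X_i$ is not new, then it lies in $X_{i-2}$, and $A_i=A_{i-2}$.

Thus the sets $X_i$ are alternately single vertices and edges. A chain is a harmonica with the recursion unrolled, as we check in Section 4.

**Lemma 4.** *Every chain in a canvas has the following properties.*

1. *Its vertices have lists of size at most 3, and so are outer. Every coloring gives $X_i$ the color set $A_i$.*
2. *If $X_i$ meets $X_j$, then $A_i=A_j$, and in particular $|X_i|=|X_j|$.*
3. *Let $m\ge2$ and $T=X_{m-1}\cup X_m$. The sets $X_j-T$ with $j\le m-2$ are nonempty and lie in one component $D$ of $G-T$. Every vertex of $T$, except possibly the new vertices of $X_m$, has a neighbor in $D$.*
4. *If $m\ge1$ and $X_m=\{z\}$, then the component of $G-X_{m-1}$ containing $z$ contains no other vertex of the chain.*

*Proof.* Parts (1) and (2) follow from (C1)–(C3) by induction along the chain.

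For (3), let $j\le m-2$. One of $X_{m-1},X_m$ differs in size from $X_j$, and so is disjoint from it. The other has the same size as $X_j$ but contains a new vertex. Hence $X_j-T\neq\emptyset$. These sets are cliques and consecutive ones are completely joined, so they lie in one component. A vertex of $X_{m-2}-T$ is adjacent to all of $X_{m-1}$ and all of $X_{m-2}\cap X_m$.

Part (4) is trivial for $m=1$. For $m\ge2$, both vertices of $X_{m-1}$ have neighbors in $D$, so $z$ has none by Lemma 3(1). ∎

## 3. The induction

**Proposition 5.** *Let $X$ be an outer clique of a canvas $(G,L,S)$.*

- **(a)** *If $|X|=2$, then there is a flip on $X$.*
- **(b)** *If $X$ is frozen, then there is a chain from $S$ to $X$.*

Since $|A_0|=|S|$ in a chain, (b) implies:

$(*)$ If the source is one vertex with at least two colors, then no outer clique is frozen.

*Proof.* We use induction on $|V(G)|$. A *reduction* is a canvas on a proper induced subgraph of $G$, all of whose colorings extend to $L$-colorings of $G$. If some reduction contains $X$, then (a) follows by induction. If moreover $X$ is frozen in $G$, then it is frozen with the same colors in the reduction, which therefore has a chain from its own source to $X$.

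**Step 1. Trivial cases.** Suppose that $S\cup X$ is an outer clique, or that $S$ and $X$ lie in different components. By Theorem T, every coloring of $G[S\cup X]$ extends to $G$.

If $X$ has a vertex outside $S$, that vertex has at least two choices once the rest of $S\cup X$ is colored. So (a) holds and $X$ is not frozen. If $X\subseteq S$, then (a) is clear, and $X$ is frozen only when $X=S$ and its list has size $|S|$. In that case we have a chain with $m=0$.

We may therefore exclude these cases. In particular, $X\not\subseteq S$.

**Step 2. Superfluous vertices.** If some reduction $(G',L,S)$ with the same lists and source contains $X$, we are done, because its chains are chains of $G$. Assume there is none. By Theorem T and Lemma 3(2), $G$ is connected and no vertex lies inside a cycle of length at most 4.

A *split* is a pair $(G_1,G_2)$ of proper induced subgraphs with union $G$, such that $S\subseteq V(G_1)$ and $V(G_1)\cap V(G_2)$ is an outer clique. By Theorem T, every coloring of $G_1$ extends to $G$. So every split has $X\not\subseteq V(G_1)$, and hence $X\subseteq V(G_2)$.

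**Step 3. If $X$ lies in an outer triangle $T$, then (b) holds.** We first find a vertex $v\in X-S$ with no neighbor outside $T$. This is immediate if $V(G)=T$. Otherwise, by Lemma 3(1), each component $D$ of $G-T$ has a set $N$ of one or two neighbors in $T$. The component $D$ meets $S$, since otherwise the split $(G-D,G[D\cup N])$ contradicts Step 2. Hence $D$ is unique and $(G[D\cup N],G[T])$ is a split. By Step 2 we can take $v\in X-N$.

Suppose that $X$ is frozen with color set $A$. Every coloring of $G-v$ extends to $v$, and it does so in only one way, because $X$ is frozen. Thus every coloring of $G$ uses exactly the colors $L(v)$ on $T$. So $T-X$ is frozen in $G-v$, with color set $L(v)-A$. By induction, $G-v$ has a chain $X_0,\dots,X_m=T-X$.

We claim that appending $X$, with color set $A$, gives a chain. Condition (C1) holds, and $v$ is new and has the required list. So we are done unless $X=\{v,y\}$. In that case write $X_m=\{z\}$ and $A_m=\{c\}$. It remains to check (C2) or (C3) for $y$.

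If $m=0$, then $y$ is new, and by Theorem T it can take every color of $L(y)-\{c\}$. These colors must lie in $A$, so $L(y)=A\cup\{c\}$.

Let $m\ge1$ and $P=X_{m-1}$. By (a) for $G-v$, there is a flip on $P$, and it is a swap because $P$ is frozen. So both colorings of $P$ from $A_{m-1}$ extend to $G$.

- If $y\in P$, this gives $A_{m-1}=A$, as (C3) requires.
- Otherwise $y$ lies in the component $W$ of $G-P$ containing $z$. By Lemma 4(4), $y$ is new and $W$ misses $S$. Let $b\in L(y)-\{c\}$. Apply Theorem T to $G[W\cup P]$, with $z,y$ precolored $c,b$ and with the list $A_{m-1}\cup\{c\}$ on both vertices of $P$. The resulting coloring uses $A_{m-1}$ on $P$, so it extends to $G$. Hence $b\in A$, and again $L(y)=A\cup\{c\}$.

**Step 4. Splits.** Suppose that there is a split $(G_1,G_2)$, and let $Q=V(G_1)\cap V(G_2)$. We make $G_2$ a reduction by changing only the lists on $Q$.

If $Q=\{z\}$, take a coloring $\varphi$ of $G_1$ and use the source $\{z\}$ with list $\{\varphi(z)\}$. If $|Q|=2$, then by induction two colorings $\varphi,\psi$ of $G_1$ form a flip on $Q$.

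- If the flip is a swap, use the source $Q$ with list $\varphi(Q)$.
- Otherwise write $Q=\{y,z\}$ with $\varphi(z)=\psi(z)$. Use the source $\{z\}$ with list $\{\varphi(z)\}$, and give $y$ the list $\varphi(Q)\cup\psi(Q)$, which has size 3.

In each case every coloring of $Q$ from the new lists extends to $G_1$. So we have a reduction containing $X$, and (a) follows.

If $X$ is frozen, this reduction has a chain to $X$, with $m\ge1$ because $X\not\subseteq Q$. Each vertex of its last triangle lies in $Q$ or has an $L$-list of size at most 3, and so is outer in $G$. Step 3 now gives (b).

**Step 5. The path reduction.** We may now assume that there is no split. Then $G$ is connected, has at least three vertices, and has no outer cutvertex. So its outer face is bounded by a cycle $C$. This cycle has no chord, since a chord would give a split.

Let $R$ be a subpath of $C$ with $V(R)\ne V(C)$, and suppose that all lists on $R$ contain a set $B$ of two colors. Let $w,w'$ be the vertices of $C$ just beyond the two ends of $R$, in either order; possibly $w=w'$. Suppose that $S\subseteq V(R)\cup\{w\}$ and $L(w)\not\subseteq B$.

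Delete $R$, and remove $B$ from the lists of $w$ and of all inner neighbors of $R$. Those neighbors become outer, so we obtain a canvas with source $\{w\}$. Call it $G(R,B,w)$. It is a reduction: given any of its colorings, color $R$ greedily from $B$, starting at the end next to $w'$.

**Step 6. The source is an edge with list $B$.** We choose a path $R$ containing $S$ as follows.

*Case 1: some list on $C$ does not contain $B$.* Let $R$ be the maximal subpath of $C$ that contains $S$ and whose lists all contain $B$. Each of $L(w),L(w')$ has at most one color of $B$. By $(*)$ and induction, nothing is frozen in $G(R,B,w)$. If $X$ misses $R$, then (a) holds and $X$ is not frozen, so assume that $X$ meets $R$. Since $\{w'\}$ is not frozen in $G(R,B,w)$, some coloring of this reduction gives $w'$ a color outside $B$.

*Case 2: all lists on $C$ contain $B$.* Choose $w\in V(C)-S$ with $X\ne\{w\}$. If this is impossible, then $C$ is a triangle and $|X|=1$, and Step 3 finishes the proof. Otherwise let $R=C-w$, so that $w'=w$, and take any coloring of $G(R,B,w)$.

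In both cases $X$ meets $R$, and we have a coloring of $G-R$ in which no neighbor of $R$ has a color in $B$. It extends by *both* alternating colorings of $R$ from $B$. These two extensions prove (a). They also show that $X$ is not frozen, unless it is an edge of $R$ with color set $B$.

In that last case, take $r\in X-S$ and let $R'$ be the component of $R-r$ containing $S$. A coloring of $G(R',B,r)$ gives $r$ a color outside $B$. So $X$ is not frozen in this case either.

**Step 7. The source is a vertex $p$.** Let $v_1,v_2$ be the neighbors of $p$ on $C$. Fix $c\in L(p)$ and two-element sets $M_i\subseteq L(v_i)-\{c\}$. By Step 1, $p\notin X$ and $X\ne\{v_1\},\{v_2\}$.

If $C$ is a triangle, then $G=C$ and $X=\{v_1,v_2\}$, and Step 3 gives (b). For (a), color $p$ with $c$. If $M_1=M_2$, there is a swap. Otherwise give $v_1$ a color of $M_1-M_2$ and let $v_2$ range over $M_2$.

So assume that $C$ is not a triangle. Then $G$ has no outer triangle, and by symmetry $v_1\notin X$. Consider the reductions
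$$F_i=G(v_i,M_i,p),\qquad i=1,2.$$
Since $F_1$ contains $X$, (a) holds. The following claim shows that $X$ is not frozen in $G$, and so completes the proof.

**Claim.** *$X$ cannot be frozen, with one and the same color set $A$, in each $F_i$ that contains it.*

Suppose it is. By induction, each such $F_i$ has a chain from $\{p\}$ to $X$. Let $Y_i$ be its penultimate set. The triangle $X\cup Y_i$ is not outer in $G$, so $Y_i$ contains an inner vertex $u_i$ of $G$. Its list in $F_i$ has size at most 3. Hence $u_i$ is adjacent to $v_i$, and its list in $F_i$ is disjoint from $M_i$.

We show that $u_1$ is adjacent to $v_2$. This is clear if $v_2\in X$. Otherwise $u_2$ is defined, and there are three disjoint subpaths of $C$, each containing a neighbor of $u_1$ and a neighbor of $u_2$:

- If $X=\{s,t\}$, take $s$, $t$ and $v_1pv_2$.
- If $X=\{q\}$, take $q$ and the two components $C_1\ni v_1$ and $C_2\ni v_2$ of $C-\{p,q\}$. Indeed, by Lemma 4(2) and (4), $Y_i$ avoids $p$ and separates $p$ from $q$ in $G-v_i$. So the vertex of $Y_i$ other than $u_i$ lies in $C_{3-i}$.

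If $u_1\ne u_2$, these two vertices, a new vertex in the outer face, and the three subpaths give a $K_{3,3}$ minor in a plane graph. So $u_1=u_2$, and this vertex is adjacent to $v_2$.

No vertex lies inside the cycle $pv_1u_1v_2$, so all neighbors of $p$ lie in $\{v_1,u_1,v_2\}$. The chain in $F_1$ therefore begins with $\{p\},\{u_1,v_2\}$, and their color sets are $\{c\}$ and $L(v_2)-\{c\}=M_2$. By Lemma 4(2), $Y_1$ also has color set $M_2$. Consequently $X$ is a single vertex $q$, and $L(q)-A=M_2$.

Since $q\ne v_2$, the chain in $F_2$ exists and $u_2\in Y_2$. The color set of $Y_2$ is also $L(q)-A=M_2$. But the list of $u_2$ in $F_2$ is disjoint from $M_2$, a contradiction. ∎

## 4. Proof of Theorem 1

A coloring harmonica has no coloring. This is clear for (H1), and in (H2) and (H3) a coloring would restrict to a coloring of the smaller harmonica.

Conversely, suppose that $G$ has no $L$-coloring. By Theorem T, $p_1\ne p_2$. Add a new color $d$ to the list of $p_2$. This gives a canvas with source $\{p_1\}$ in which $\{p_2\}$ is frozen with color $d$. Proposition 5 gives a chain $X_0,\dots,X_m$ from $\{p_1\}$ to $\{p_2\}$. Here $m\ge2$ is even, $A_m=\{d\}$, and $L(p_2)=A_{m-1}$.

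For $0\le i<m$, let $H_i$ be the union of the triangles on $X_{j-1}\cup X_j$ for $j>i$. Put $L_i(v)=A_j$ if $v\in X_j$ for some $j\le i$, and $L_i(v)=L(v)$ otherwise. This is well defined by Lemma 4(2). By downward induction on $i$, the pair $(H_i,L_i)$ is a coloring harmonica from $X_i$ to $p_2$:

- For $i=m-1$, use (H1).
- For even $i$, use (H3). Each vertex of $X_{i+1}$ has $L_i$-list $A_i\cup A_{i+1}$ or $A_{i+1}$, and $H_{i+1}=H_i-X_i$.
- For odd $i<m-1$, use (H2). The vertex of $X_{i+1}$ has list $A_i\cup A_{i+1}$, and $H_{i+1}$ arises by deleting the nonempty set $X_i-X_{i+2}$.

All vertices of $H_i$ are outer. For odd $i$, the edge $X_i$ lies on the outer face of $H_i$, because one of its ends has degree two there. Since $L_0=L$, the subgraph $H_0$ is the required harmonica. ∎

## Appendix. The confederacy version

Postle and Thomas deduce Theorem 1 from a more technical statement. Our proof avoids that statement, but it can be recovered as follows.

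The *type* of a flip on an edge $E$ is the pair $(X,A)$ defined thus: $X$ is the end at which the two colorings agree, or $X=E$ for a swap, and $A$ is the color set of $X$. A *government* is a set of at least two colorings of an edge such that all pairs are flips of one common type. A *confederacy* is a union of two governments of different types.

A government of type $(S,A_0)$ on an outer clique $P$ defines a canvas as in Step 4. The source $S$ gets the list $A_0$. The vertex of $P-S$, if there is one, gets $A_0$ together with its colors in the government. The colorings of this canvas are exactly the extensions of members of the government.

**Theorem 6** ([4, Theorem 4.3]). *Let $P,E$ be outer cliques of size two in a plane graph $G$, with lists as in Theorem T for $Q=P$. Let $\mathcal C$ be a government or a confederacy on $P$. Let $\Phi$ be the set of restrictions to $E$ of colorings of $G$ that extend a member of $\mathcal C$. Then $\Phi$ contains a government. If $\Phi$ contains no confederacy, then $\mathcal C$ is a government, and its canvas has a chain from the source to a subset of $E$.*

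The union of $P$, $E$ and the triangles of this chain is a harmonica in the sense of [4, Definition 4.1]. Each triangle is one application of the third or fourth rule there.

**Lemma 7.** *Suppose that two canvases on $G$ have their sources in an outer clique $Q$ and have the same lists outside $Q$. If some $X$ is frozen with the same color set in both, then they have the same source, with the same list.*

*Proof.* Take a chain $X_0,\dots,X_m=X$ in the first canvas. We show that if $m\ge1$, then $X_{m-1}$ is frozen with color set $A_{m-1}$ in the second. By iteration, $X_0\subseteq Q$ is then frozen with color set $A_0$ in the second canvas, and Step 1 gives the conclusion.

Let $T=X_{m-1}\cup X_m$. If $Q\subseteq T$, then $m=1$ by Lemma 4(3); put $D=\emptyset$ and take $v\in T-Q$. Otherwise let $D$ be the component of $G-T$ meeting $Q$, and use Lemma 3(1) to choose $v\in T$ with no neighbor in $D$. In both cases $v\notin Q$. Also $v$ is a new vertex of $X_m$: this follows from $X_0\subseteq Q$ if $m=1$, and from Lemma 4(3) otherwise. So $v$ has list $A_{m-1}\cup A_m$ in both canvases.

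Let $\varphi$ be a coloring of the second canvas. Suppose that some color in the list of $v$ is missing from $\varphi(T)$. Give that color to $v$, keep $\varphi$ on the rest of $T\cup D$, and color the other components of $G-T$ using Lemma 3 and Theorem T. This changes the color set of $X_m$, a contradiction. Hence $\varphi(T)=A_{m-1}\cup A_m$, and so $\varphi(X_{m-1})=A_{m-1}$. ∎

**Lemma 8.** *Let $E$ be an outer clique of size two in a canvas. If all flips on $E$ have the same type $(X,A)$, then $X$ is frozen with color set $A$.*

*Proof.* We use induction, following Section 3 with $E$ as the target clique. A reduction containing $E$ inherits the hypothesis, so $X$ is frozen there with color set $A$. The cases of Steps 1 and 2 are immediate from Theorem T and induction.

*Suppose there is a split.* Then $X$ is frozen with color set $A$ in every canvas on $G_2$ that Step 4 can produce. By Lemma 7, these all have the same source and source list. That source is therefore frozen in $G_1$, directly if $|Q|=1$ and by induction if $|Q|=2$. In the latter case, every coloring of $G_1$ forms a flip on $Q$ with a member of any given flip. So every coloring of $G$ restricts to a coloring of one of these canvases, and $X$ is frozen.

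*Suppose $G=C$ is a triangle.* If $|S|=2$, each color available at the third vertex gives a different type, so that vertex is $X$ and is frozen. If $|S|=1$, any choice with $M_1\ne M_2$ in Step 7 gives two types. So all choices give $M_1=M_2=A$, and $X=E$ is frozen.

In the remaining cases $C$ is chordless of length at least four, and we derive a contradiction.

*Suppose $S=\{p\}$.* Shrink $L(p)$ to $\{c\}$, and assume $v_1\notin E$. The Claim in Step 7 forces $v_2\in E$. By Proposition 5, some coloring $\varphi$ has $\varphi(X)\ne A$, since there is no outer triangle. By Theorem T, $F_1$ has a coloring $\psi$ with $\psi(v_2)=\varphi(v_2)$, and we know that $\psi(X)=A$. This gives a flip fixing $v_2$, so $X=\{v_2\}$. But $\{v_2\}$ is not frozen in $F_1$, by Step 1.

*Suppose $|S|=2$.* Take $R$ as in Step 6. The edge $E$ meets $R$, since in Case 1 nothing is frozen in $G(R,B,w)$, and in Case 2 only one vertex of $C$ is outside $R$.

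If $E\subseteq V(R)$, Step 6 gives a swap on $E$ with colors $B$. Let $r$ be the end of $E$ farther from $S$ along $R$. The reduction $G(R',B,r)$ gives a coloring of $G$ with $r$ colored outside $B$ and the other end colored in $B$. With one member of the swap, it forms a flip of a second type.

Otherwise, by symmetry, $E=\{r,w'\}$ with $r\in V(R)$. Step 6 gives a flip that fixes $w'$ while $r$ ranges over $B$. In Case 1, $\{w'\}$ is not frozen in $G(R,B,w)$, so some coloring of $G$ has a different color on $w'$ and a color of $B$ on $r$. This gives a flip fixing $r$. In Case 2, choosing a different vertex $w\notin S$ gives a flip that does not fix the original $w'$. Either way there is a second type. ∎

*Proof of Theorem 6.* By Proposition 5(a), $\Phi$ contains a government. If it contains no confederacy, then all its flips have one type $(X,A)$. By Lemma 8, $X$ is frozen with color set $A$ in the canvas of every government contained in $\mathcal C$. By Lemma 7, these governments all have the same type, so $\mathcal C$ is a government. Proposition 5(b) supplies the chain. ∎
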